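\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Gr}{\mathrm{Gr}_2^+}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\re}{Re}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
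\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Fibrations of domains of discontinuity by linear algebra]
{Fibrations of Anosov domains of discontinuity by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alessandrini, Maloni, Tholozan and Wienhard proved that the closed manifolds
attached to Anosov deformations of a uniform rank one lattice fiber over the
locally symmetric space of the lattice. We give a short proof, which averages
positive definite matrices against a bump function and then minimizes the
norm along an orbit in a finite-dimensional representation.

The same minimization gives equations for the fiber in the case of
quasi-Hitchin representations acting on $\Lag(\C^4)$. Deleting one term from
these equations does not change the fiber, and exhibits it as the blow-up of
$\CP^2$ at a point. This recovers the second theorem of those authors, in the
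smooth equivariant form due to Hart, with no classification of $4$-manifolds
or of circle actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a discrete subgroup of a Lie group $G$ acts freely and properly on an
open subset of a homogeneous space $X$, the quotient carries a
$(G,X)$-structure, and one would like to know which manifold it is. For a
quasi-Fuchsian surface group acting on the complement of its limit set in
$\CP^1$, the answer is two copies of the surface.

Anosov representations \cite{Lab,GW} produce such quotients in higher rank.
By work of Guichard--Wienhard \cite{GW} and Kapovich--Leeb--Porti \cite{KLP},
an Anosov representation $\rho\colon\Gamma\to G$ acts properly and cocompactly
on certain open subsets $\Omega_\rho$ of flag varieties $G/Q$, called flag
domains of discontinuity. Alessandrini, Maloni, Tholozan and Wienhard
\cite{AMTW} proved two theorems on the topology of
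$M_\rho=\Gamma\backslash\Omega_\rho$: a general fibration theorem, and the
determination of the fiber in one case. This paper gives short proofs of both.

\subsection*{Part 1: The fibration theorem}

Let $H$ and $G$ be connected semisimple Lie groups with finite center, with
$H$ of real rank one. Let $K<H$ be a maximal compact subgroup, $S_H=H/K$ the
symmetric space, and $\rho_0\colon\Gamma\hookrightarrow H$ a torsion-free
uniform lattice. Let $\iota\colon H\to G$ be a homomorphism such that
$\iota\circ\rho_0$ is $P$-Anosov for a parabolic subgroup $P<G$. A
\emph{$P$-Anosov deformation} of $\iota\circ\rho_0$ is an element of its
connected component in the space of $P$-Anosov representations.

\begin{introthm}[\cite{AMTW}; see Theorem~\ref{thm:general}]\label{thm:A}
Let $\rho$ be a $P$-Anosov deformation of $\iota\circ\rho_0$ and let
$\Omega_\rho\subset G/Q$ be any cocompact flag domain of discontinuity. There
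is a smooth $\Gamma$-equivariant fibration $\Omega_\rho\to S_H$, whose fiber
$F$ is a closed manifold of dimension $\dim G/Q-\dim S_H$ and a deformation
retract of $\Omega_\rho$. The group $K$ acts smoothly on $F$, and $M_\rho$ is
the $F$-bundle associated with the principal $K$-bundle
$\Gamma\backslash H\to\Gamma\backslash S_H$.
\end{introthm}

As in \cite{AMTW}, one reduces to $\rho=\iota\circ\rho_0$, where $H$ acts
properly on $\Omega_\rho$, and looks for an $H$-equivariant map to $S_H$. Ours
is given by two formulas. For a bump function $\phi$ on $\Omega_\rho$, put
\[
A(x)=\int_H\phi(h^{-1}x)\,\Ad_h\Ad_h^{\mathsf T}\,dh ,
\]
and send $x$ to the coset $gK$ that minimizes
$\|\Ad_g^{-1}A(x)(\Ad_g^{-1})^{\mathsf T}\|$. The only estimate needed is
that $t\mapsto\|e^{tZ}v\|^2$ has second derivative $4\|Ze^{tZ}v\|^2$ when $Z$
is a symmetric matrix.

\subsection*{Part 2: The fiber in the Lagrangian Grassmannian}

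Now let $\Gamma<\PSL(2,\R)$ be the fundamental group of a closed hyperbolic
surface $\Sigma$, let $\iota\colon\PSL(2,\R)\to\PSp(4,\C)$ be the principal
representation, and let $P$ be the stabilizer of a point of $\CP^3$. The
$P$-Anosov deformations of $\iota\circ\rho_0$ are called
\emph{$P$-quasi-Hitchin}. Each has a cocompact domain $\Omega_\rho$ in the
Lagrangian Grassmannian $\Lag(\C^4)$.

\begin{introthm}\label{thm:B}
For $P$-quasi-Hitchin $\rho$, the manifold $M_\rho$ is a smooth bundle over
$\Sigma$ with fiber diffeomorphic to $\CP^2\#\overline{\CP}{}^2$. More
precisely, let $B$ be the blow-up of $\CP^2$ at $[0:0:1]$, with the
$\UU(1)$-action induced by
$\lambda\cdot[z:w:s]=[\lambda^2z:\lambda^{-1}w:s]$. Then $M_\rho$ is
diffeomorphic to $T^1\Sigma\times_{\UU(1)}B$.
\end{introthm}

The homeomorphism type of the fiber was found in \cite{AMTW}, and its
equivariant diffeomorphism type by Hart \cite{Hart}. Here we apply the
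minimization of Part~1 to Pl\"ucker vectors. The fiber turns out to be the set
of oriented $2$-planes in $\C^2\times\R$ on which a form
$\alpha\,dz\wedge dw+\beta\,d\bar w\wedge dr$ vanishes, where $\alpha\neq0$.
This set stays smooth as $\beta$ moves to $0$, and for $\beta=0$ it is visibly
a sphere bundle over $\CP^1$.

\subsection{Related works}

The proof of Theorem~\ref{thm:A} in \cite[Section~3]{AMTW} starts from a map
to $S_H$ that is equivariant under a lattice, obtained from the asphericity of
$\Gamma\backslash S_H$ and smooth approximation. It then takes Riemannian
barycenters of the translates of that map, using strong convexity of the
squared distance in nonpositive curvature. We keep the reduction to a proper
action and the plan of averaging and minimizing. We need no initial map, no
approximation, no barycenter and no curvature comparison. For hyperbolic
spaces over $\R$, $\C$ or the quaternions, the minimization can be dropped as
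well (Remark~\ref{rem:formula}).

That a proper $H$-manifold maps equivariantly to $H/K$ is a theorem of Abels
\cite{Abels}, valid for all Lie groups with finitely many components.
Heinzner--Schwarz \cite[Section~8]{HS} prove an analytic version with moment
maps, after an equivariant embedding in a Stein manifold. We use neither
result; Remark~\ref{rem:abels} reproves the semisimple case. Our two tools are
classical. Averaging against a cutoff function is standard for proper actions
\cite{Palais}, and Lemma~\ref{lem:min} is the stable case of the theory of
minimal vectors of Kempf--Ness \cite{KN} and Richardson--Slodowy \cite{RS},
for which we give a full proof.

Davalo \cite{Dav} fibers certain domains, those given by metric thickenings,
by minimizing Busemann functions, and describes the fibers as bases of
pencils. Proposition~\ref{prop:fiber} is an instance of his description,
proved here directly. Davalo--Evans \cite{DE1,DE2} compute such fibers for
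$\SO_0(p,p+1)$ and $G_2'$. To our recollection they also simplify a pencil by
deforming it, and we claim no priority for that idea.

The computation of the fiber in \cite[Sections~4--6]{AMTW} goes through a
singular fibration built from ideal tetrahedra, the intersection form of its
fiber, and Freedman's theorem. Hart \cite{Hart}, who also treats other
three-dimensional flag varieties, establishes a smooth version of Fintushel's
classification of circle actions on simply connected $4$-manifolds and then
compares weight graphs. In our proof, Ehresmann's fibration argument for one
explicit family takes the place of these classifications.

\subsection*{Outline of the paper}

Section~\ref{sec:anosov} states the two results on Anosov representations that
we take from the literature, and Section~\ref{sec:quotient} proves
Theorem~\ref{thm:A}. Section~\ref{sec:lag} finds the equations of the fiber in
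$\Lag(\C^4)$, and Section~\ref{sec:fiber} deduces Theorem~\ref{thm:B}.

\part{The fibration theorem}

\section{Anosov representations}\label{sec:anosov}

\subsection{Definition}

As in \cite{AMTW}, the parabolic subgroup $P$ is taken conjugate to its
opposite. Two points of $G/P$ are \emph{transverse} if their stabilizers are
opposite. The points transverse to a given one form a dense open set. Among
the equivalent definitions of Anosov representations, we use the following.

\begin{Definition}\label{def:anosov}
A representation $\rho\colon\Gamma\to G$ of a hyperbolic group is $P$-Anosov
if there is a continuous equivariant map
$\xi\colon\partial_\infty\Gamma\to G/P$, sending distinct points to transverse
points, with the following property. If $\gamma_n\to s$ and
$\gamma_n^{-1}\to s'$, with $s,s'\in\partial_\infty\Gamma$, then
$\rho(\gamma_n)y\to\xi(s)$ locally uniformly on the set of $y$ transverse to
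$\xi(s')$.
\end{Definition}

\subsection{Domains of discontinuity and deformations}

Let $Q<G$ be a parabolic subgroup. A balanced ideal $I$, in the sense of
\cite{KLP}, specifies a closed union $\Th_I$ of $P$-orbits in $G/Q$. Put
$\Th_I(gP)=g\Th_I$ and
\[
\Omega_{\rho,I}=G/Q\ \smallsetminus
\bigcup_{s\in\partial_\infty\Gamma}\Th_I(\xi(s)).
\]
These are the cocompact flag domains of discontinuity of Theorem~\ref{thm:A}.
We use the same two facts about them as \cite{AMTW} does. Both hold for
arbitrary hyperbolic groups, and neither concerns fibrations over $S_H$.

\begin{Theorem}[Kapovich--Leeb--Porti \cite{KLP}]\label{thm:KLP}
If $\rho$ is $P$-Anosov and $I$ is balanced, then $\Omega_{\rho,I}$ is open,
and $\Gamma$ acts on it properly discontinuously and cocompactly.
\end{Theorem}

\begin{Theorem}[Guichard--Wienhard {\cite[Theorem~9.12]{GW}}; see also
{\cite[Section~7]{Dav}}]\label{thm:GW}
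If $\rho'$ is a $P$-Anosov deformation of $\rho$ and $I$ is balanced, then
there is a $(\rho,\rho')$-equivariant diffeomorphism
$\Omega_{\rho,I}\to\Omega_{\rho',I}$.
\end{Theorem}

\subsection{Lattice representations}

We return to the setting of Theorem~\ref{thm:A}, and let $H$ act on flag
varieties through $\iota$. The following observation is also the starting
point of \cite{AMTW}.

\begin{Lemma}\label{lem:proper}
The group $H$ preserves $\Omega=\Omega_{\iota\circ\rho_0,I}$ and acts on it
properly and cocompactly.
\end{Lemma}

\begin{proof}
Write $H=\Gamma D$ with $D$ compact. Given $h\in H$ and
$s\in\partial_\infty\Gamma$, choose $\gamma_n\to s$ and write
$h\gamma_n=\delta_nd_n$ with $\delta_n\in\Gamma$ and $d_n\in D$. Along a
subsequence, $d_n\to d$, and $\gamma_n^{-1},\delta_n,\delta_n^{-1}$ converge
to points $s',u,u'$ of $\partial_\infty\Gamma$. Choose $y$ transverse to
$\xi(s')$ with $dy$ transverse to $\xi(u')$. Letting $n\to\infty$ in
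$h\gamma_ny=\delta_nd_ny$ gives $h\xi(s)=\xi(u)$. So $H$ preserves the image
of $\xi$, and hence $\Omega$.

Let $C\subset\Omega$ be compact. If $\gamma dC$ meets $C$, with
$\gamma\in\Gamma$ and $d\in D$, then $\gamma(DC)$ meets $C$. By
Theorem~\ref{thm:KLP} this leaves finitely many $\gamma$, so $H$ acts
properly. It acts cocompactly because $\Gamma$ does.
\end{proof}

\section{Topology of the quotient}\label{sec:quotient}

\subsection{General statement}

For a $K$-manifold $F$, let $H\times_KF$ be the quotient of $H\times F$ by
$(hk,x)\sim(h,kx)$. It is a smooth $H$-equivariant bundle over $S_H$ with
fiber $F$. The precise form of Theorem~\ref{thm:A} is as follows.

\begin{Theorem}\label{thm:general}
Let $\rho$ be a $P$-Anosov deformation of $\iota\circ\rho_0$, and let $I$ be a
balanced ideal. There are a closed $K$-manifold $F$ and a $\Gamma$-equivariant
diffeomorphism $\Omega_{\rho,I}\cong H\times_KF$. In particular,
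\[
\Omega_{\rho,I}\cong\R^{\dim S_H}\times F
\qquad\text{and}\qquad
\Gamma\backslash\Omega_{\rho,I}\cong(\Gamma\backslash H)\times_KF .
\]
\end{Theorem}

\subsection{Proof of the theorem}

Let $\fh=\fk\oplus\fp$ be the Cartan decomposition and $o\in S_H$ the coset
$K$. Recall that $Z\mapsto e^Zo$ is a diffeomorphism $\fp\to S_H$, and that
$\fh$ has an inner product for which $\Ad_K$ is orthogonal and $\ad_\fp$ is
symmetric.

Let $V$ be a finite-dimensional real or complex representation of $H$, with an
inner product for which $K$ acts isometrically and $\fp$ acts by self-adjoint
operators. Call a vector $v$, or the line it spans, \emph{stable} if
$\|e^{tZ}v\|\to\infty$ as $t\to+\infty$ for every nonzero $Z\in\fp$.

\begin{Lemma}\label{lem:min}
Let $X$ be an $H$-manifold and $\nu\colon X\to\PP(V)$ a smooth equivariant map
with stable values. Then
\[
F=\{x\in X:\ \langle Zv,v\rangle=0\text{ for all }Z\in\fp,\ v\in\nu(x)\}
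\]
is a $K$-invariant submanifold, and $[h,x]\mapsto hx$ is a diffeomorphism
$H\times_KF\to X$.
\end{Lemma}

\begin{proof}
For $x\in X$, choose $v$ spanning $\nu(x)$ and define $N_x\colon S_H\to\R$ by
$N_x(go)=\|g^{-1}v\|^2$. Another choice of $v$ only rescales $N_x$. Let
$0\ne Z\in\fp$ and $u=g^{-1}v$. The vector $u$ spans $\nu(g^{-1}x)$, so it is
stable and $Zu\neq0$. Hence
\begin{equation}\label{eq:convex}
\frac{d^2}{dt^2}N_x(ge^{tZ}o)=4\|e^{-tZ}Zu\|^2>0 .
\end{equation}
Any two points of $S_H$ lie on a curve $ge^{tZ}o$. So $N_x$ has at most one
critical point, and its Hessian there is positive definite.

A critical point exists. Indeed, the open sets
$\{Z:\|e^{-nZ}v\|>\|v\|\}$, $n\geq1$, cover the unit sphere of $\fp$ by
stability, and increase with $n$ by \eqref{eq:convex}. One of them is thus the
whole sphere. For that $n$, the minimum of $N_x$ on the ball
$\{e^Zo:\|Z\|\le n\}$ is attained in the interior.

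Let $p(x)$ be the critical point. The map $p\colon X\to S_H$ is equivariant by
uniqueness. It is smooth by the implicit function theorem, since locally $v$
can be chosen smoothly in $x$. It is a submersion because $H$ is transitive on
$S_H$. The derivative of $N_x(e^{tZ}o)$ at $t=0$ is $-2\langle Zv,v\rangle$,
so $F=p^{-1}(o)$ is a $K$-invariant submanifold. Writing $p(x)=e^{Z(x)}o$, the
map $x\mapsto[e^{Z(x)},e^{-Z(x)}x]$ is a smooth inverse of $[h,x]\mapsto hx$.
\end{proof}

\begin{Lemma}\label{lem:average}
If $H$ acts properly and cocompactly on a manifold $X$, then there are $V$ and
$\nu$ as in Lemma~\ref{lem:min}.
\end{Lemma}

\begin{proof}
Take $V=\End(\fh)$ with the Hilbert--Schmidt inner product and the action
$h\cdot A=\Ad_hA\Ad_h^{\mathsf T}$. Then $K$ acts isometrically, and
$Z\in\fp$ acts by the self-adjoint operator $A\mapsto\ad_ZA+A\ad_Z$. Every
positive definite $A$ is stable. Indeed, for $Z\neq0$ the operator $\ad_Z$ is
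symmetric, traceless and nonzero, so it has a unit eigenvector $\zeta$ with
eigenvalue $\mu>0$, and
\[
\|e^{tZ}\cdot A\|\ \geq\ \langle(e^{tZ}\cdot A)\zeta,\zeta\rangle
=e^{2\mu t}\langle A\zeta,\zeta\rangle\longrightarrow\infty .
\]

Choose a smooth compactly supported function $\phi\geq0$ on $X$ that is
positive somewhere on each orbit, and a left Haar measure $dh$. Put
\[
A(x)=\int_H\phi(h^{-1}x)\,(h\cdot\mathrm{Id})\,dh .
\]
For $x$ in a compact set, properness confines the support of the integrand to
a fixed compact subset of $H$, so $A$ is smooth. Left invariance gives
$A(gx)=g\cdot A(x)$. Each $h\cdot\mathrm{Id}$ is positive definite, hence so
is $A(x)$. Take $\nu(x)=[A(x)]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:A}]
By Theorem~\ref{thm:GW} we may assume $\rho=\iota\circ\rho_0$.
Lemmas~\ref{lem:proper}, \ref{lem:average} and~\ref{lem:min} give an
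$H$-equivariant diffeomorphism $\Omega_{\rho,I}\cong H\times_KF$. This bundle
over $S_H$ is trivialized by $(Z,x)\mapsto[e^Z,x]$, $Z\in\fp$, so it
deformation retracts to $F$. Since $\Gamma$ acts freely and properly on $S_H$,
the bundle descends to
$(\Gamma\backslash H)\times_KF\to\Gamma\backslash S_H$. The total space is
compact by Theorem~\ref{thm:KLP}, hence so is the fiber $F$.
\end{proof}

\begin{Remark}\label{rem:formula}
If $S_H$ is the hyperboloid $\HH^n\subset\R^{n,1}$, the two lemmas can be
replaced by one formula for a smooth equivariant map to $S_H$:
\[
p(x)=\frac{m(x)}{\sqrt{-\langle m(x),m(x)\rangle}},\qquad
m(x)=\int_H\phi(h^{-1}x)\,ho\,dh .
\]
Here $m(x)$ is timelike because the future cone is convex. This covers all the
surface group cases, with $H$ any compact extension of $\PSL(2,\R)$.
Similarly, let $S_H$ be the space of negative lines of a complex or
quaternionic Hermitian form $b$ of signature $(n,1)$. Averaging the translates
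of a positive definite Hermitian form gives a positive definite form $q_x$.
Relative to $q_x$, the form $b$ has exactly one negative eigenvalue, which is
simple, and one can take its eigenline as $p(x)$.
\end{Remark}

\begin{Remark}\label{rem:abels}
The two lemmas do not use the rank of $H$, and cocompactness can be removed.
Take countably many bump functions $\phi_j$ whose sets $\{\phi_j>0\}$ cover
$X$, with averages $A_j$. For sufficiently small $\varepsilon_j>0$, the series
$\sum\varepsilon_jA_j$ converges with all derivatives on compact sets. Its sum
is equivariant and positive definite. Hence every proper $H$-manifold has the
form $H\times_KF$. This is the semisimple case of Abels' theorem, and the key
lemma of \cite{AMTW}.
\end{Remark}

\part{The fiber in the Lagrangian Grassmannian}

From now on $H=\PSL(2,\R)$, $K=\mathrm{PSO}(2)$, and $\fp$ is the space of
traceless real symmetric $2\times2$ matrices. We view $K$ as a maximal torus
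of $\mathrm{PSU}(2)=\SO(3)$, and note that $i\fp\subset\mathfrak{so}(3)$. We
identify $K$ with $\UU(1)$ through its action on $T_o\HH^2\cong\fp$, so that
$\Gamma\backslash H=T^1\Sigma$ as a principal $\UU(1)$-bundle.

\section{The domain $\Omega\subset\Lag(\C^4)$}\label{sec:lag}

\subsection{Lagrangians as oriented planes}

Write $\C^4=\mathrm{Sym}^3\C^2$, with its $\SL(2,\C)$-invariant symplectic
form. The limit curve of $\iota\circ\rho_0$ consists of the lines $[f^3]$ with
$f\in\R^2\smallsetminus\{0\}$. Its domain of discontinuity is
\[
\Omega=\{L\in\Lag(\C^4):\ f^3\notin L
\text{ for all }f\in\R^2\smallsetminus\{0\}\}.
\]

Let $V\subset\Lambda^2\C^4$ be the kernel of contraction with the symplectic
form. It is the irreducible five-dimensional representation of $\PSL(2,\C)$,
and the Pl\"ucker embedding identifies $\Lag(\C^4)$ with the quadric
$\{v\wedge v=0\}$ in $\PP(V)$. As a representation of $\SO(3)$ we have
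$V=E\otimes\C$, where $E\cong\R^5$ carries an invariant Euclidean product
$(\cdot,\cdot)$. By Schur's lemma, $v\wedge v$ is a nonzero multiple of the
complex bilinear extension of this product. Hence, $\SO(3)$-equivariantly,
\[
\Lag(\C^4)=\{[a+ib]:\ a,b\in E\text{ orthonormal}\}=\Gr(E),
\]
the Grassmannian of oriented $2$-planes in $E$.

Give $V$ the Hermitian product $\langle v,v'\rangle=(v,\overline{v'})$. Then
$K$ acts unitarily and $\fp$ by self-adjoint operators. For $Y\in i\fp$, let
$\eta_Y$ be the $2$-form $(Y\cdot,\cdot)$ on $E$. Expanding gives
\begin{equation}\label{eq:moment}
\langle iY(a+ib),a+ib\rangle=2\,\eta_Y(a,b).
\end{equation}

\subsection{Equations of the fiber}

\begin{Proposition}\label{prop:fiber}
There is an $H$-equivariant diffeomorphism $\Omega\cong H\times_KF$, where
\[
F=\{\Pi\in\Gr(E):\ \eta_Y|_\Pi=0\text{ for all }Y\in i\fp\}.
\]
\end{Proposition}

\begin{proof}
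Up to a positive factor, a nonzero $Z\in\fp$ is given by $Ze=e$ and $Zf=-f$
for an orthonormal basis $e,f$ of $\R^2$. On $\C^4$ it has eigenvectors
$e^3,e^2f,ef^2,f^3$, with eigenvalues $3,1,-1,-3$. The symplectic orthogonal
$(f^3)^\perp$ is spanned by the last three. Let $L$ be a Lagrangian with
Pl\"ucker vector $v$.

Suppose $f^3\notin L$. Then $L\not\subset(f^3)^\perp$, so $v=u\wedge u'$,
where $u$ has a nonzero $e^3$-coefficient and
$u'\in(f^3)^\perp\smallsetminus\C f^3$. Thus $v$ has a nonzero coefficient on
$e^3\wedge e^2f$ or on $e^3\wedge ef^2$. These have eigenvalues $4$ and $2$,
so $\|e^{tZ}v\|\to\infty$. Every point of $\Omega$ is therefore stable.
Lemma~\ref{lem:min} and \eqref{eq:moment} give
$\Omega\cong H\times_K(F\cap\Omega)$.

Suppose instead $f^3\in L$. Then $L\subset(f^3)^\perp$, so $v$ is a
combination of $e^2f\wedge f^3$ and $ef^2\wedge f^3$. These have eigenvalues
$-2$ and $-4$, so $\langle Zv,v\rangle<0$ and $L\notin F$. Since every unit
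vector $f$ arises from some $Z$, we get $F\subset\Omega$.
\end{proof}

\section{Topology of the fiber}\label{sec:fiber}

\subsection{Deforming the equations}

The weights of $K$ on $V$ are $0,\pm1,\pm2$. So there is an isometry
$E\cong\C\times\C\times\R$ in which
\[
\lambda\cdot(z,w,r)=(\lambda^2z,\lambda^{-1}w,r).
\]
The forms $\eta_Y$ make up a real plane that is $K$-isomorphic to $\fp$. They
are therefore the forms $\re(c\,\omega)$, $c\in\C$, for a complex-valued
$2$-form $\omega$ with $\lambda^*\omega=\lambda\omega$. Since
$dz,d\bar w,dr,dw,d\bar z$ have weights $2,1,0,-1,-2$, we have
\[
\omega=\alpha\,dz\wedge dw+\beta\,d\bar w\wedge dr
\]
for some $\alpha,\beta\in\C$. Moreover $\alpha\neq0$. Otherwise every
$Y\in i\fp$ would annihilate the $z$-plane, whereas a nonzero element of
$\mathfrak{so}(3)$ is conjugate into $\fk$ and so has one-dimensional kernel
on $E$. For $t\in\R$, put
\[
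\omega_t=\alpha\,dz\wedge dw+t\beta\,d\bar w\wedge dr,\qquad
F_t=\{\Pi\in\Gr(E):\ \omega_t|_\Pi=0\}.
\]
Each $F_t$ is $K$-invariant, and $F_1=F$.

\begin{Lemma}\label{lem:deform}
The sets $F_t$ are submanifolds, and $F_1$ is $K$-equivariantly diffeomorphic
to $F_0$.
\end{Lemma}

\begin{proof}
Define $\psi_t\colon\Gr(E)\to\C$ by $\psi_t(\Pi)=\omega_t(a,b)$, where $a,b$
is a positive orthonormal basis of $\Pi$. We claim that $0$ is a regular
value. If not, there are $\Pi\in F_t$ and $c\ne0$ such that $\re(c\,\psi_t)$
is critical at $\Pi$. Let $\eta=\re(c\,\omega_t)$. Rotating $a$ or $b$ towards
any $n\perp\Pi$ gives $\eta(n,b)=\eta(a,n)=0$. Also $\eta(a,b)=0$, so
$\Pi\subset\ker\eta$. But $\Pi$ contains a nonzero vector of the hyperplane
$\{r=0\}$, on which $\eta$ restricts to the nondegenerate form
$\re(c\alpha\,dz\wedge dw)$. This contradiction proves the claim.

It follows that $\{(t,\Pi):\Pi\in F_t\}$ is a submanifold of
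$\R\times\Gr(E)$, on which $t$ is a proper $K$-invariant submersion. For a
$K$-invariant metric, the time-one flow of $\nabla t/\|\nabla t\|^2$ is an
equivariant diffeomorphism $F_0\to F_1$.
\end{proof}

\subsection{The diffeomorphism type}

The blow-up of $\CP^2$ at $[0:0:1]$ is
\[
B=\{(\ell,\ell')\in\CP^1\times\CP^2:\ \ell'\subset\ell\oplus\C\}.
\]
Like any one-point blow-up of $\CP^2$, it is diffeomorphic to
$\CP^2\#\overline{\CP}{}^2$. The group $\UU(2)$ acts on $B$ through the first
two coordinates.

\begin{Lemma}\label{lem:model}
The manifold $F_0$ is $\UU(2)$-equivariantly diffeomorphic to $B$.
\end{Lemma}

\begin{proof}
The form $dz\wedge dw$ is the determinant on $\C^2$. So it vanishes on $\Pi$
exactly when $\Pi\subset\ell\oplus\R$ for some complex line $\ell\subset\C^2$.
The projection of $\Pi$ to $\C^2$ is nonzero, so $\ell$ is unique and depends
smoothly on $\Pi$. Thus $F_0$ is the bundle over $\CP^1$ whose fiber at $\ell$
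is the sphere of oriented planes in the oriented Euclidean $3$-space
$\ell\oplus\R$. Send such a plane to its positive unit normal $(u,r)$, and
then to $[u:1-r]\in\PP(\ell\oplus\C)$ by stereographic projection, the north
pole going to $\ell\oplus0$. These diffeomorphisms of fibers commute with
unitary maps between the lines $\ell$. They therefore assemble into a
$\UU(2)$-equivariant diffeomorphism $F_0\to B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:GW} and Proposition~\ref{prop:fiber},
\[
M_\rho\cong(\Gamma\backslash H)\times_KF=T^1\Sigma\times_{\UU(1)}F .
\]
By Lemmas~\ref{lem:deform} and~\ref{lem:model}, $F$ is equivariantly
diffeomorphic to $B$, on which $\lambda\in\UU(1)$ acts through
$\mathrm{diag}(\lambda^2,\lambda^{-1})\in\UU(2)$.
\end{proof}

\end{document}
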